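\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ce}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\tens}{\mathbin{\tilde\otimes}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title{Subprojectivity without ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a subprojective Banach space, each infinite dimensional subspace contains an infinite dimensional subspace complemented in the whole space. We give a short proof of the theorem of Oikhberg and Spinu that $C(K,X)$ is subprojective exactly when $K$ is scattered and $X$ is subprojective. The choice of one isolated point replaces the ordinal representation of $K$, the transfinite induction, and the results on direct sums. Metrizability of $K$ is not needed. We also shorten the proofs of their theorems on tensor products and spaces of operators.
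\end{abstract}

\maketitle

\section{Introduction and main results}

This note simplifies the proofs of several stability theorems for subprojectivity. Subspaces are always closed and infinite dimensional, compact spaces are non-empty and Hausdorff, and the scalars are real or complex.

Following Whitley \cite{Wh}, we call a Banach space $E$ \emph{subprojective} when inside each subspace of $E$ one can find a subspace complemented in $E$. A compact space is \emph{scattered} when each of its non-empty closed subsets has an isolated point. By the work of Pe{\l}czy\'nski and Semadeni \cite{PS} and of Lotz, Peck and Porta \cite{LPP}, $C(K)$ is subprojective precisely for scattered $K$.

Oikhberg and Spinu \cite[Theorem 4.1]{OS} obtained the vector-valued theorem: for compact metrizable $K$, the space $C(K,X)$ is subprojective if and only if $K$ is scattered and $X$ is subprojective. They identify $K$ with an interval of ordinals and argue by transfinite induction, using their results on finite and infinite direct sums and a perturbation principle. The theorem was extended to all compact ordinal intervals by Galego, Gonz\'alez and Pello \cite{GGP}, and to all scattered compacta by Gonz\'alez and Pello \cite{GP}. The proof in \cite{GP} reduces to a separable subalgebra of $C(K)$ and represents it on an ordinal interval. It then combines a transfinite induction for a relative form of subprojectivity with a result of three-space type.

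Our main result is a direct proof of this theorem, in the generality of \cite{GP} (Theorem \ref{t:main}, in Section \ref{s:cont}). Given a subspace $Y$, we discard all open subsets of $K$ for which restriction is strictly singular on $Y$, and take an isolated point of what remains. A single gliding hump construction near that point yields a complemented copy of $c_0$ in $Y$. This localization is the new step. Gliding humps occur in \cite{OS} and \cite{GP} as well, and the operator into $c_0$ that we use at the end is the one in \cite[Proposition 2]{GP}. Apart from the two short lemmas of Section \ref{s:general}, the substantial implication needs only the fact that a sum of strictly singular operators is strictly singular. In particular, it does not use the scalar case.

Section \ref{s:tens} is independent of Section \ref{s:cont} and proves the other three theorems of \cite{OS}: on tensor products (Theorem \ref{t:tens}), on operator ideals (Theorem \ref{t:ideal}), and on $B(X)$ (Theorem \ref{t:BX}). The gain there is more modest. For the first two we keep the block-diagonal strategy of \cite{OS}, but a left ideal replaces the direct sum decompositions, and the projection is given by one formula. For the third we keep the use of Gowers' dichotomy, and remove the division into cases and the approximation property.

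We write $B(E,F)$ for the space of bounded operators, and $[x_j]$ for the closed linear span of a sequence. Results of \cite{OS} are numbered as in the arXiv version of January 2014.

\section{General facts}\label{s:general}

An operator is \emph{strictly singular} if it is bounded below on no subspace. Sums of such operators, and their compositions with bounded operators, are strictly singular \cite[Proposition 2.c.5]{LT}.

Call a subspace $Y\subset E$ \emph{nowhere complemented} if none of its subspaces is complemented in $E$. Thus $E$ is subprojective exactly when it has no nowhere complemented subspace. The following lemma is standard; part (b) is \cite[Corollary 2.3]{OS}.

\begin{lemma}\label{l:pull}
Let $Y$ be a nowhere complemented subspace of $E$.
\begin{enumerate}
\item[(a)] If $F$ is an infinite dimensional Banach space, $S\in B(F,Y)$ and $T\in B(E,F)$, then $TS$ is not invertible.
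\item[(b)] Every operator from $E$ into a subprojective space is strictly singular on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise $S(TS)^{-1}T$ projects $E$ onto the subspace $S(F)$ of $Y$.

(b) Suppose $A$ maps $E$ into a subprojective space $E'$ and is bounded below on a subspace $Z\subset Y$. Take a projection $Q$ of $E'$ onto a subspace $F$ of $A(Z)$. Then $S=(A|_Z)^{-1}|_F$ and $T=QA$ contradict (a).
\end{proof}

The next lemma is also known (see \cite[Lemma 9]{LPP}). For metrizable spaces it is trivial.

\begin{lemma}\label{l:seq}
Every sequence in a scattered compact space has a convergent subsequence.
\end{lemma}

\begin{proof}
The set of cluster points is closed and non-empty, so it has an isolated point $u$. Choose a closed neighborhood of $u$ containing no other cluster point. The terms lying in this neighborhood form a subsequence whose only cluster point is $u$. By compactness, it converges.
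\end{proof}

Finally, subprojectivity passes to subspaces, and $C[0,1]$ is not subprojective: it contains $\ell_2$ by the Banach--Mazur theorem, while the Dunford--Pettis property rules out complemented reflexive subspaces \cite[Sections 1.4 and 5.4]{AK}. Hence $\ell_\infty$, which contains $C[0,1]$, is not subprojective either.

\section{Spaces of continuous functions}\label{s:cont}

\begin{theorem}\label{t:main}
For a compact space $K$ and a non-zero Banach space $X$, the following conditions are equivalent:
\begin{enumerate}
\item $K$ is scattered and $X$ is subprojective.
\item $C(K,X)$ is subprojective.
\end{enumerate}
\end{theorem}

\begin{proof}
$(2)\Rightarrow(1)$. Both $X$ and $C(K)$ embed into $C(K,X)$, so both are subprojective. A non-scattered compact space maps continuously onto $[0,1]$ \cite[Main Theorem]{PS}. Thus, if $K$ were not scattered, $C(K)$ would contain $C[0,1]$.

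$(1)\Rightarrow(2)$. Suppose $Y\subset C(K,X)$ is nowhere complemented. For $A\subset K$ put $\|f\|_A=\sup_{s\in A}\|f(s)\|$, and call $A$ \emph{negligible} if the operator
$$
Y\to\ell_\infty(K,X),\qquad f\mapsto \one_A f,
$$
is strictly singular. Subsets of negligible sets are negligible. So are finite unions, since $\one_{A\cup B}=\one_A+\one_{B\setminus A}$. Points are negligible by Lemma \ref{l:pull}(b), applied to the evaluations $C(K,X)\to X$. Clearly $K$ is not negligible.

\smallskip
\emph{Localization.} Let $U$ be the union of all negligible open sets. Every compact subset of $U$ is negligible, so $U\ne K$. Take an isolated point $t$ of $K\setminus U$, and a closed neighborhood $V$ of $t$ with $V\setminus\{t\}\subset U$. As $t\notin U$, the set $V$ is not negligible. Hence $\|\cdot\|_V$ is an equivalent norm on some subspace $Z\subset Y$.

\smallskip
\emph{Disjoint humps.} We choose $f_1,f_2,\ldots\in Z$ with $\|f_n\|_V=1$ so that the compact sets
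$$
A_n=\{s\in V:\|f_n(s)\|\ge 4^{-n}\}
$$
are pairwise disjoint and miss $t$. This is possible: once $f_1,\dots,f_{n-1}$ are chosen, $A_1,\dots,A_{n-1}$ are compact subsets of $U$. So $B=\{t\}\cup A_1\cup\dots\cup A_{n-1}$ is negligible, and some $f_n\in Z$ has $\|f_n\|_V=1$ and $\|f_n\|_B<4^{-n}$.

A point $s\in V$ lies in at most one $A_n$, whence $\sum_n\|f_n(s)\|\le 4/3$. Since $\|\cdot\|_V$ is an equivalent norm on $Z$, the formula $Sa=\sum_n a_nf_n$ defines a bounded operator $S:c_0\to Z$.

\smallskip
\emph{The projection.} Pick $t_n\in V$ and norm one $x_n^*\in X^*$ with $x_n^*(f_n(t_n))=1$. Then $t_n\in A_n$, so $\|f_m(t_n)\|<4^{-m}$ for $m\ne n$. By Lemma \ref{l:seq}, $(t_n)$ converges to a point $u$ along an infinite set $M\subset\N$. By continuity, $\|f_m(u)\|\le4^{-m}$ for all $m$. Define
$$
T:C(K,X)\to c_0(M),\qquad Tf=\big(x_n^*(f(t_n)-f(u))\big)_{n\in M}.
$$
For $a\in c_0(M)\subset c_0$ and $n\in M$,
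$$
|(TSa)_n-a_n|\le\|a\|\Big(\sum_{m\ne n}\|f_m(t_n)\|+\sum_m\|f_m(u)\|\Big)\le\frac23\|a\|.
$$
Thus $TS$ is invertible on $c_0(M)$, contrary to Lemma \ref{l:pull}(a).
\end{proof}

\begin{remark}
In $(1)\Rightarrow(2)$, the hypothesis on $X$ served only to make points negligible. The argument therefore gives the following alternative, for scattered $K$, arbitrary $X$, and any subspace $Y\subset C(K,X)$. Either some evaluation is bounded below on a subspace of $Y$, or $Y$ contains a copy of $c_0$ complemented in $C(K,X)$. For scalar functions the first possibility cannot occur, and we recover the corresponding part of \cite[Theorem 11]{LPP}.
\end{remark}

\section{Tensor products and spaces of operators}\label{s:tens}

Let $X_1,\dots,X_k$ have unconditional finite dimensional decompositions (FDDs). Denote the partial sum projections on $X_i$ by $P_{i,n}$, with $P_{i,0}=0$. Let $\tens$ be a completed tensor product. We use only the usual properties of tensor norms:
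\begin{itemize}
\item elementary tensors span a dense set, and $\|A_1\otimes\dots\otimes A_k\|\le\prod_i\|A_i\|$ for $A_i\in B(X_i)$;
\item deleting a factor by applying a functional to it, and inserting a fixed vector as a factor, are bounded operations.
\end{itemize}
On $E=X_1\tens\cdots\tens X_k$ consider the projections
$$
D_{m,n}=(P_{1,n}-P_{1,m})\otimes\dots\otimes(P_{k,n}-P_{k,m})\qquad(m<n).
$$
A sequence $(w_j)$ is \emph{block-diagonal} if $w_j\in\ran D_{n_{j-1},n_j}$ for some $0=n_0<n_1<\cdots$. Given an unconditional sequence space $\ce$, we say, as in \cite{OS}, that $E$ \emph{satisfies the $\ce$-estimate} if $\|\sum_jw_j\|$ and $\|(\|w_j\|)_j\|_\ce$ are uniformly equivalent on finite block-diagonal sequences. In that case there is a constant $C$ such that, for finite sums,
\begin{equation}\label{eq:dom}
\Big\|\sum_ju_j\Big\|\le C\Big\|\sum_jv_j\Big\|
\quad\text{if }u_j,v_j\in\ran D_{n_{j-1},n_j}\text{ and }\|u_j\|\le\|v_j\|.
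\end{equation}
For a Banach operator ideal $\A$, the same definitions apply to $E=\A(X_1,X_2)$, with $A_1\otimes A_2$ read as the map $w\mapsto A_2wA_1$.

The following are Theorems 3.1, 3.2 and 3.9 of \cite{OS}.

\begin{theorem}\label{t:tens}
Let $X_1,\dots,X_k$ be subprojective spaces with unconditional FDDs. Assume that each product $X_{i_1}\tens\cdots\tens X_{i_\ell}$, where $i_1<\dots<i_\ell$ and $\ell\ge2$, satisfies the $\ce$-estimate for some $\ce$ depending on the indices. Then $X_1\tens\cdots\tens X_k$ is subprojective.
\end{theorem}

\begin{theorem}\label{t:ideal}
Let $X_1$ and $X_2$ have unconditional FDDs, and let $X_1^*$ and $X_2$ be subprojective. If the finite rank operators are dense in $\A(X_1,X_2)$, and this space satisfies an $\ce$-estimate, then it is subprojective.
\end{theorem}

\begin{theorem}\label{t:BX}
If $X$ is infinite dimensional, then $B(X)$ is not subprojective.
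\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:tens}]
We use induction on $k$, the case $k=1$ being the hypothesis. Let $k\ge2$, and suppose $Y\subset E$ is nowhere complemented. The operators on $E$ that are strictly singular on $Y$ form a left ideal $\J$. If $A\in B(X_i)$ has rank one, then $I\otimes\dots\otimes A\otimes\dots\otimes I$ factors through the product of the other $k-1$ spaces. So it lies in $\J$, by induction and Lemma \ref{l:pull}(b). By linearity, $L_{i,m}=I\otimes\dots\otimes P_{i,m}\otimes\dots\otimes I\in\J$. Multiplying out
$$
R_m=(I-L_{1,m})\cdots(I-L_{k,m}),
$$
we see that $I-R_m\in\J$. Also $D_{m,n}\to R_m$ strongly as $n\to\infty$, since these operators are uniformly bounded and converge on elementary tensors. Hence, for any $m$ and $\varepsilon>0$, there are a unit vector $y\in Y$ and $n>m$ with $\|y-D_{m,n}y\|<\varepsilon$.

Let $c$ be the product of the unconditional constants of the FDDs. Iterating the last observation and rescaling, we get $0=n_0<n_1<\cdots$ and $y_j\in Y$ such that, with $D_j=D_{n_{j-1},n_j}$ and $w_j=D_jy_j$,
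$$
\|w_j\|=1,\qquad\sum_j\|y_j-w_j\|<1/c.
$$
Clearly $\|D_j\|\le c$. Moreover, $\|\sum_{j\le N}D_j\|\le c$ by Tong's averaging argument (cf.\ \cite[p.~20]{LT}). Indeed, put $U_i(\theta)=\sum_{j\le N}\theta_j(P_{i,n_j}-P_{i,n_{j-1}})$ for $\theta\in\{-1,1\}^N$. Then $\sum_{j\le N}D_j$ is the average of
$$
U_1(\theta^1)\otimes\dots\otimes U_{k-1}(\theta^{k-1})\otimes U_k(\theta^1\cdots\theta^{k-1})
$$
over all $\theta^1,\dots,\theta^{k-1}$, where signs are multiplied coordinatewise.

Choose norm one $w_j^*\in E^*$ with $w_j^*(w_j)=1$, and set $\varphi_j=w_j^*D_j$. Then $\varphi_i(w_j)=\delta_{ij}$ and $|\varphi_j(x)|\le\|D_jx\|$. By \eqref{eq:dom},
$$
\Big\|\sum_{j\le N}\varphi_j(x)w_j\Big\|\le C\Big\|\sum_{j\le N}D_jx\Big\|\le Cc\|x\|.
$$
These sums are eventually constant for $x$ in the dense set $\bigcup_n\ran D_{0,n}$. Therefore $Tx=\sum_j\varphi_j(x)w_j$ defines a bounded projection onto $[w_j]$. As in \cite{BP}, the operator $Sx=x+\sum_j\varphi_j(x)(y_j-w_j)$ satisfies $\|S-I\|<1$ and $Sw_j=y_j$. So $STS^{-1}$ projects $E$ onto $[y_j]\subset Y$, a contradiction.
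\end{proof}

For the other two theorems we need a classical way of embedding $\ell_\infty$; compare \cite{Ka} and \cite{Fe}.

\begin{lemma}\label{l:linf}
Let $(P_n)$ be the partial sum projections of an unconditional FDD of a space $W$.
\begin{enumerate}
\item[(a)] If $Q\in B(X,W)$ and $(P_nQ)$ does not converge in norm, then $B(X,W)$ contains a copy of $\ell_\infty$.
\item[(b)] If $x^*\in W^*$ and $(x^*P_n)$ does not converge in norm, then $W^*$ contains a copy of $\ell_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) There are $\delta>0$ and $m_1<n_1<m_2<n_2<\cdots$ such that $\Delta_j=P_{n_j}-P_{m_j}$ satisfies $\|\Delta_jQ\|\ge\delta$. By unconditionality, $M_a=\sum_ja_j\Delta_j$ converges strongly for $a\in\ell_\infty$, and $\|M_a\|\le c\|a\|$ for a constant $c$. From $\Delta_jM_aQ=a_j\Delta_jQ$ we get $\delta\|a\|\le c\|M_aQ\|$. So $a\mapsto M_aQ$ is an embedding.

(b) Choose the $\Delta_j$ with $\|x^*\Delta_j\|\ge\delta$, and use $a\mapsto x^*M_a$ and $x^*M_a\Delta_j=a_jx^*\Delta_j$ in the same way.
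\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ideal}]
Since $X_1^*$ does not contain $\ell_\infty$, Lemma \ref{l:linf}(b) shows that $x^*P_{1,n}\to x^*$ in norm for all $x^*\in X_1^*$. Checking on rank one operators, we conclude that $D_{m,n}\to R_m$ strongly on $E=\A(X_1,X_2)$. In particular, $\bigcup_n\ran D_{0,n}$ is dense. The map $L_{1,m}:w\mapsto wP_{1,m}$ is a finite sum of operators factoring through $X_2$, via maps $w\mapsto wx$. Likewise, $L_{2,m}:w\mapsto P_{2,m}w$ is a finite sum of operators factoring through $X_1^*$, via maps $w\mapsto y^*w$. By Lemma \ref{l:pull}(b), both are strictly singular on any nowhere complemented subspace. The rest of the proof of Theorem \ref{t:tens} applies unchanged, with $k=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:BX}]
Suppose $B(X)$ is subprojective. Then so is $X$, which embeds into $B(X)$. Every subspace $H\subset X$ is then a direct sum of two subspaces. Indeed, a subspace of infinite codimension in $H$ contains a subspace complemented in $X$, hence in $H$. Gowers' dichotomy \cite{Go} states that every infinite dimensional Banach space has a subspace which either has an unconditional basis or is hereditarily indecomposable. So $X$ has a subspace $W$ with an unconditional basis; let $P_n$ be its partial sum projections.

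Take a projection $Q$ of $X$ onto a subspace of $W$. The finite rank operators $P_nQ$ converge strongly to the non-compact operator $Q$, so they do not converge in norm. By Lemma \ref{l:linf}(a), $\ell_\infty$ embeds into $B(X,W)\subset B(X)$, a contradiction.
\end{proof}

\end{document}
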